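\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[american]{babel}

\title{Distances and area control the convergence of the discrete
Laplace-Beltrami operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove that the intrinsic Delaunay Laplacian of Bobenko and Springborn
converges to the Laplace-Beltrami operator of a closed oriented Riemannian
surface whenever the approximating piecewise flat surfaces converge in distance
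and in area and their vertices become dense (Theorem~\ref{t.main}). Nothing is
assumed about curvature, normals, the shape of the triangles or the spacing of
the vertices, and the distances need only be bounded from below. Resolvents,
heat flows and harmonic functions converge. Under a uniform isoperimetric
inequality so does every eigenvalue. For an arbitrary simplicial surface near a
smooth surface in $\R^3$, the squared energy error is bounded by the error in
area, the distance to the smooth surface, and the square of the longest edge.
For the cotan Laplacian of a given triangulation such statements fail even in
the plane.
\end{abstract}

\section{Discrete Dirichlet energy and the problem of convergence}
\label{s.energy}

Let $S$ be a closed, connected, oriented \emph{piecewise flat surface} (PF
surface) with distance $d$, and let $V\subset S$ be a nonempty finite set that
contains the cone points. Choose a Delaunay triangulation of $S$ with vertex
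set $V$; loops and multiple edges are allowed. An edge $e$ of length $\ell_e$
with opposite angles $\vartheta_e,\vartheta'_e$ has the weight
$w_e=\frac12(\cot\vartheta_e+\cot\vartheta'_e)\geq0$. For $v:V\to\R$ let $Iv$
be the piecewise linear interpolation of $v$, and let $dv(e)$ be the difference
of $v$ along $e$. Put
\[
 \E(v,z)=\int_S\nabla Iv\cdot\nabla Iz=\sum_e w_e\,dv(e)\,dz(e),
 \qquad
 \langle v,z\rangle=\sum_{x\in V}A_x\,v(x)z(x).
\]
Here $A_x=\frac14\sum_{e\text{ at }x}w_e\ell_e^2$, with loops counted twice, is
the area of the Voronoi cell of $x$. Thus $\sum_ew_e\ell_e^2=2\area(S)$. The
\emph{discrete Laplace-Beltrami operator} $\Delta_S$ is defined by
$\langle\Delta_Sv,z\rangle=\E(v,z)$. We abbreviate $\E(v)=\E(v,v)$,
$\|v\|^2=\langle v,v\rangle$ and $\|v\|_1^2=\|v\|^2+\E(v)$. The \emph{mesh size}
is $h=\max_{x\in S}d(x,V)$. It bounds the circumradii of the Delaunay
triangles.

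This operator is due to Bobenko and Springborn~\cite{BS}. They showed that it
depends only on $(S,V)$ and obeys the maximum principle, and it has become a
standard tool of geometry processing~\cite{SGC}. Their paper does not address
the question of when it approximates the Laplace-Beltrami operator $\Delta$ of
a smooth surface. (We take $\Delta\geq0$.) For the cotan Laplacian of a given
triangulation~\cite{PP}, convergence was studied by Dziuk~\cite{Dz} and by
Hildebrandt, Polthier and Wardetzky~\cite{HPW,Wa}. That theory has two
\emph{restrictions}:

\emph{1.~The metric tensors must converge uniformly.} For surfaces in space
this amounts to uniform convergence of the normals. It excludes meshes with
creases, folds or small handles, however little area these occupy. From the
intrinsic point of view, it excludes cone angles that do not tend to $2\pi$.

\emph{2.~The triangles must be well shaped.} For a given triangulation some
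condition of this kind is necessary, even in a planar square~\cite{BA,Os}.

In flat domains it is known that Delaunay meshes need little or no shape
regularity; see \cite{EGH,KT}, and \cite{Sk,GJN,BG} for the more general
orthogonal meshes. Convergence under refinement of a fixed PF surface, with
bounded angles, is treated in~\cite{BSk}. These results use a flat background
metric. We know of no earlier theorem for varying surfaces that removes both
restrictions. We will show that the following hypothesis is enough.

\begin{definition}\label{d.approx}
Let $M$ be a smooth, closed, connected, oriented Riemannian surface. A sequence
of PF surfaces $(S_n,V_n)$ with continuous maps $\pi_n:S_n\to M$ of degree one
\emph{approximates} $M$ if
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] the mesh sizes $h_n$ tend to $0$,
\item[(ii)] $d_M(\pi_nx,\pi_ny)\leq d(x,y)+\eps_n$ for all $x,y\in S_n$, where
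$\eps_n\to0$,
\item[(iii)] $\limsup\area(S_n)\leq\area(M)$.
\end{enumerate}
\end{definition}

No relation between $h_n$ and $\eps_n$ is required, and the genus of $S_n$ is
arbitrary. Write $\Delta_n=\Delta_{S_n}$, and denote the eigenvalues of
$\Delta_n$ and $\Delta$, in increasing order, by $\lambda_k^n$ and $\lambda_k$.

\begin{theorem}\label{t.main}
Suppose $(S_n,V_n,\pi_n)$ approximates $M$. Then the measures
$\sum_xA_x\delta_{\pi_n(x)}$ converge weakly to the area measure of $M$, and
the following hold.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] For every bounded continuous $\Phi:[0,\infty)\to\R$ and every
$f\in C^\infty(M)$,
\[
 \big\|\Phi(\Delta_n)(f\circ\pi_n)-(\Phi(\Delta)f)\circ\pi_n\big\|\to0.
\]
In particular, the resolvents and the heat flows converge.
\item[(b)] Let $u\in C^\infty(M)$ be harmonic in an open set $\Omega$ that is
not dense. Let $v_n$ be harmonic at the vertices in $\pi_n^{-1}(\Omega)$ and
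equal to $u\circ\pi_n$ at the other vertices. Then $\|v_n-u\circ\pi_n\|\to0$.
\item[(c)] $\limsup_n\lambda^n_k\leq\lambda_k$ for every $k$. Suppose in
addition that there is a constant $K$ such that
$\area(U)\leq K\operatorname{length}(\partial U)^2$ for all $n$ and all
polygonal $U\subset S_n$ of at most half the total area. Then
$\lambda_k^n\to\lambda_k$ for every $k$.
\end{enumerate}
\end{theorem}

Condition~(ii) holds if PF metrics on $M$ converge uniformly to $d_M$. It also
holds for simplicial surfaces in a shrinking neighborhood of an embedded
surface, with $\pi_n$ the nearest point projection. Condition~(iii) cannot be
dropped: a flat torus stretched in one direction satisfies (i) and~(ii) but has
a different Laplacian. This is what happens intrinsically in the Schwarz
lantern. The extra hypothesis in~(c) cannot be dropped either, because a tiny
bubble on a sufficiently thin neck creates an additional small eigenvalue.

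The idea of the proof is that area is the only quantity one needs to bound.
Since the weights are nonnegative, a map $V\to M$ that does not stretch edges
has $\sum_ew_e|\text{image of }e|^2\leq2\area(S)$. For a map of degree one the
same sum is at least about $2\area(M)$. When the two areas agree, the map is
therefore almost conformal, and this forces the Laplacians to agree. The
difficulty is to find such a map, since (ii) says nothing below the scale
$\eps_n$, which may be far larger than the mesh size. We construct it in
Sections~\ref{s.maps} and~\ref{s.vertices}.

\section{Almost isometric maps}\label{s.maps}

This section does not use the vertices. The argument is of Besicovitch type, as
in filling volume theory~\cite{BI}. For smooth manifolds, upper bounds on volume
combined with lower bounds on distance are studied in~\cite{APS}. Upper
semicontinuity of eigenvalues under intrinsic flat convergence with converging
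volume is proved in~\cite{Po}.

Embed $M$ isometrically in $\R^N$, and let $\Pi$ be the nearest point projection
onto $M$. The letter $C$ denotes constants that depend only on $M$ and this
embedding, unless a subscript indicates otherwise. We usually omit the index
$n$, and $o(1)$ refers to $n\to\infty$.

For a Lipschitz map $F:S\to M$ let $J$ be its Jacobian determinant, and let
\[
 \alpha(F)=\int_S\big(\dist^2(dF,SO(2))+|1-J|\big),
\]
where $dF$ is written in oriented orthonormal frames. If $F$ has degree one,
then $\int_{F^{-1}(B)}J=\area(B)$ for every Borel set $B\subset M$. For a
$2\times2$ matrix $X$ with Hilbert-Schmidt norm $|X|$ one has
$\dist^2(X,SO(2))=|X|^2+2-2(|X|^2+2\det X)^{1/2}$ and $|X|^2\geq2\det X$. Hence,
if $|X|^2\leq2(1+\delta)^2$ with $0\leq\delta\leq1$,
\begin{equation}\label{e.matrix}
 \dist^2(X,SO(2))+|1-\det X|\leq C\big((1+\delta)^2-\det X+\delta\big).
\end{equation}
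Rotations commute with the Hodge star. So Stokes' theorem, applied to
$z\,F^*({*du})$, gives for Lipschitz $z:S\to\R$ and $u\in C^\infty(M)$
\begin{equation}\label{e.stokes}
 \Big|\int_S\nabla z\cdot\nabla(u\circ F)-\int_Sz\,((\Delta u)\circ F)\,J\Big|
 \leq C_u\,\alpha(F)^{1/2}\|\nabla z\|_{L^2}.
\end{equation}

If $\varphi$ is a $1$-Lipschitz function on $M$, put
\[
 \varphi_n(x)=\min_{y\in S_n}\big(\varphi(\pi_ny)+d(x,y)\big).
\]
This function is $1$-Lipschitz, and by~(ii) it differs from
$\varphi\circ\pi_n$ by at most $\eps_n$.

\begin{proposition}\label{p.F}
For large $n$ there are $C$-Lipschitz maps $F_n:S_n\to M$ of degree one with
$\sup d_M(F_n,\pi_n)\to0$ and $\alpha(F_n)\to0$.
\end{proposition}

\begin{proof}
Apply $\varphi\mapsto\varphi_n$ to the coordinates of $\R^N$. This gives a
$\sqrt N$-Lipschitz map $F^0:S\to\R^N$ within $o(1)$ of $\pi$.

Fix a small $\delta>0$. Choose finitely many disjoint closed geodesic disks
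$B_j\subset M$ whose union $B$ omits area at most $\delta$. Take them so small
that, on a slightly larger disk, the normal coordinates divided by $1+\delta$
form a $1$-Lipschitz chart $\Psi_j$ with $(1+3\delta)$-Lipschitz inverse. Extend
the two components of $\Psi_j$ to $1$-Lipschitz functions on $M$, apply
$\varphi\mapsto\varphi_n$ to each, and compose with $\Psi_j^{-1}$. The
resulting map $F^j$ is defined on the preimage of a neighborhood of $B_j$. It
is within $o(1)$ of $\pi$ and satisfies $|dF^j|^2\leq2(1+3\delta)^2$.

Let $\chi_j$ be cutoff functions on $\R^N$, equal to $1$ near $B_j$, with
disjoint supports close to the $B_j$. Set
\[
 F=\Pi\Big(F^0+\sum_j\chi_j(F^0)\,(F^j-F^0)\Big).
\]
Because $F^j-F^0\to0$ uniformly, for large $n$ the map $F$ is $C$-Lipschitz,
with $C$ independent of $\delta$. It is within $o(1)$ of $\pi$, hence homotopic
to $\pi$, and it equals $F^j$ near $F^{-1}(B_j)$.

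On $P=F^{-1}(B)$ we have $J\leq(1+3\delta)^2$, while
$\int_PJ\geq\area(M)-\delta$. By~(iii), both $\area(S\setminus P)$ and
$\int_P((1+3\delta)^2-J)$ are at most $C\delta+o(1)$. Now \eqref{e.matrix} gives
$\alpha(F)\leq C\delta+o(1)$. Let $\delta\to0$ sufficiently slowly.
\end{proof}

From now on $F=F_n$ is fixed. A single $1$-Lipschitz function of maximal slope
follows $F$ to first order:

\begin{lemma}\label{l.slope}
Let $\varphi\in C^\infty(M)$ be $1$-Lipschitz, let $\chi\geq0$ be smooth and
supported where $|\nabla\varphi|=1$, and put $\psi=\varphi_n-\varphi\circ F$.
Then $\int_S(\chi\circ F)\,|\nabla\psi|^2\to0$.
\end{lemma}

\begin{proof}
We have
\[
 1\geq|\nabla\varphi_n|^2
 =|\nabla(\varphi\circ F)|^2+2\nabla\psi\cdot\nabla(\varphi\circ F)
 +|\nabla\psi|^2 .
\]
Multiply by $\chi\circ F$ and integrate. Since $\alpha(F)\to0$, the first term
on the right cancels the left side up to $o(1)$. The functions $\psi$ are
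uniformly Lipschitz and tend to $0$ uniformly. So the second term tends to $0$,
by \eqref{e.stokes} with $z=(\chi\circ F)\psi$.
\end{proof}

\section{Maps that do not stretch the Delaunay edges}\label{s.vertices}

The map $F$ is almost isometric in the mean, but the edges have measure zero. A
dense row of vertices along a large empty disk carries a definite share of
$\sum w_e\ell_e^2$, and $F$ may oscillate along the row. We have to correct $F$
near all such rows, on all scales at once. For $G:V\to M$ let
\[
 \beta(G)=\Big(\sum_{e=xy}w_e\,d_M(G(x),G(y))^2-2\area(S)\Big)_+ .
\]

\begin{proposition}\label{p.G}
For large $n$ there are $C$-Lipschitz maps $G_n:V_n\to M$ with
$d_M(G_n,F_n)\leq Ch_n$ on $V_n$ and $\beta(G_n)\to0$.
\end{proposition}

We first recall some facts about empty disks~\cite{BS,ILTC}. For $x\in S$ let
$r(x)=d(x,V)$, and let $D_x$ be the closed planar disk of radius $r(x)$ about
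the origin. The exponential map $\exp_x:D_x\to S$ is an \emph{immersed empty
disk}: on the interior it is a local isometry that avoids $V$. The centers of
the empty disks that have $e$ as a chord form the Voronoi edge $e^*$, of length
$w_e\ell_e$. The segments from the points of the Voronoi edges $e^*$ to the two
ends of $e$ sweep out $S$ exactly once.

Let $\nu$ be the measure on the Voronoi edges that equals $\ell_e$ times length
on $e^*$. The $\nu$-measure of a set is twice the area swept out by its
segments. For every $G:V\to\R^N$,
\begin{equation}\label{e.nu}
 \sum_ew_e|dG(e)|^2=\int\frac{|dG(e)|^2}{\ell_e^2}\,d\nu .
\end{equation}

Fix a small $\eta>0$. By compactness of the unit tangent bundle, there are
finitely many smooth $1$-Lipschitz functions $\varphi^i$ on $M$, compact sets
$K_i\subset M$, and $\rho_0>0$ with two properties:
\begin{itemize}\setlength{\itemsep}{0pt}
\item $|\nabla\varphi^i|=1$ within distance $4\rho_0$ of $K_i$;
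\item every unit tangent vector is within $\eta$ of $\nabla\varphi^i(y)$ for
some $i$ such that its base point $y$ lies in $K_i$.
\end{itemize}
(Take smoothly truncated distance functions.) Put
$\psi^i=\varphi^i_n-\varphi^i\circ F$, and let $0<\delta\leq\eta^4$.

\begin{definition}\label{d.regular}
A point $c$ on a Voronoi edge, with $r=r(c)$, is \emph{regular} if
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(1)] $|F\circ\exp_c-L|\leq\delta r$ on $D_c$ for some affine isometric
embedding $L:\R^2\to\R^N$,
\item[(2)] $\psi^i\circ\exp_c$ oscillates by at most $\delta r$ on $D_c$
whenever $d_M(F(c),K_i)\leq\rho_0$,
\item[(3)] the ball $B(c,7r)\subset S$ has area at most $C_1r^2$.
\end{enumerate}
\end{definition}

The constant $C_1$ depends only on $M$; it is fixed in the proof of
Lemma~\ref{l.regular}.

\begin{proof}[Proof of Proposition~\ref{p.G}]
Choose $\delta$ small in terms of $\eta$. By Lemma~\ref{l.regular} below, the
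points that are not regular have $\nu$-measure $o(1)$.
Lemma~\ref{l.local} provides local corrections of $F$, and Lemma~\ref{l.glue}
combines them to a $C$-Lipschitz map $F+p$ on $V$ with $|p|\leq Ch$. This map
stretches edges by a factor of at most $1+C\eta$, outside a set of
$\nu$-measure $\eta+o(1)$. By~\eqref{e.nu}, the map $G=\Pi(F+p)$ satisfies
$\beta(G)\leq C\eta+o(1)$. The constants $C$ do not depend on $\eta$, so we may
let $\eta\to0$ sufficiently slowly.
\end{proof}

\begin{lemma}\label{l.regular}
For fixed $\eta$ and $\delta$, the points that are not regular have
$\nu$-measure $o(1)$.
\end{lemma}

\begin{proof}
Let $q$ be the sum of the integrand of $\alpha(F)$ and of the functions
$|\nabla\psi^i|^2$, the latter restricted to the set where
$d_M(F,K_i)\leq3\rho_0$. By Proposition~\ref{p.F} and Lemma~\ref{l.slope},
$\int_Sq\to0$. Choose $\kappa=\kappa_n\to0$ with $\kappa^{-1}\int_Sq\to0$, and
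let $\sigma$ be the push-forward of $q\,dA$ under $F$. Then
$\area F^{-1}(B)\leq\area(B)+\sigma(B)$ for every Borel set $B$.

Call $x\in S$ \emph{good} if $\sigma(B(F(x),s))\leq\kappa s^2$ for all $s>0$. By
the Hardy-Littlewood maximal inequality on $M$, the points that are not good
have area $o(1)$. For a good point $x$ and all $s>0$,
\begin{equation}\label{e.good}
 \int_{B(x,s)}q\leq C\kappa s^2,\qquad \area B(x,s)\leq Cs^2 .
\end{equation}

Let $x\notin V$ be good. Let $\rho\leq r(x)$ be the largest radius such that
$\exp_x$ is injective on the open disk $D(\rho)$. After rescaling this disk and
the target by $1/\rho$, the maps $F\circ\exp_x$ and $\psi^i\circ\exp_x$ are
uniformly Lipschitz, and the mean of $q$ tends to $0$. The rescaled surface $M$
tends to a plane, because $\rho\leq h\to0$. We use the rigidity estimate
of~\cite{FJM}: on a disk, the $L^2$-distance of $Df$ from some fixed rotation
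is at most a constant times $\|\dist(Df,SO(2))\|_{L^2}$. Together with the
Arzel\`a-Ascoli theorem, it shows the following, uniformly in $x$. On
$D(\rho)$, the map $F\circ\exp_x$ is within $o(\rho)$ of an affine isometric
embedding, and $\psi^i\circ\exp_x$ oscillates by $o(\rho)$ whenever
$d_M(F(x),K_i)\leq2\rho_0$.

We claim that $\rho=(1-o(1))r(x)$. Suppose $\rho<r(x)$. Then the disk touches
itself from outside at two points $\xi\neq\xi'$ of $\partial D(\rho)$ with the
same image. These points have the same value of $F\circ\exp_x$, so
$|\xi-\xi'|=o(\rho)$. Hence the tangents at $\xi$ and $\xi'$ meet in a point
$\zeta$ with $|\zeta|=(1+o(1))\rho$. Let $T$ be the orientation preserving
isometry with $T\xi=\xi'$ and $\exp_x\circ T=\exp_x$ near $\xi$. It is the
rotation about $\zeta$ that takes $\xi$ to $\xi'$. The identity
$\exp_x\circ T=\exp_x$ persists on the convex set $D_x\cap T^{-1}D_x$. If
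$|\zeta|<r(x)$, this contradicts the local injectivity of $\exp_x$ at $\zeta$.
So $r(x)\leq|\zeta|$, which proves the claim.

Now let $c\in e^*$, and suppose that a segment from $c$ to an end of $e$
contains a good point $x$ with $d(x,c)\leq\delta'r(c)$. In the developed
picture $D_x$ lies in $D_c$, and every point of $D_c$ is within
$(2\delta'+o(1))r(c)$ of $D(\rho)$. The Lipschitz bounds then give (1) and~(2)
for $c$, if $\delta'=\delta/C$ and $n$ is large. Property~(3) follows
from~\eqref{e.good}. For all other points $c$, the outer $\delta'$-fraction of
the segments contains no good point. Their $\nu$-measure is therefore at most
$o(1)/\delta'$.
\end{proof}

\begin{lemma}\label{l.local}
For large $n$ there are finitely many regular points $c_k$, not necessarily
distinct, with radii $r_k=r(c_k)$, nonempty sets
$V_k\subset V\cap B(c_k,2r_k)$, and maps $G_k:S\to\R^N$ such that
\begin{enumerate}\setlength{\itemsep}{0pt}
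\item[(a)] $G_k$ is $(1+C\eta)$-Lipschitz, and $|G_k-F|\leq C\delta r_k$ on
$V_k$;
\item[(b)] $\sum_kr_k^2\leq C\eta^{-3}$;
\item[(c)] if $c\in e^*$ is regular and $\ell_e\leq\eta r(c)$, then both ends of
$e$ lie in one set $V_k$ with $r_k\geq r(c)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal family of regular points $c_0$ such that the balls
$B(c_0,\eta r(c_0))$ are disjoint. By~(1), the image of such a ball under $F$
projects onto a set that contains a planar disk of radius $\eta r(c_0)/2$. So
the ball has area at least $\eta^2r(c_0)^2/C$, and
$\sum r(c_0)^2\leq C\eta^{-2}$. Since $r$ is $1$-Lipschitz, every regular point
is within $3\eta r(c_0)$ of some member $c_0$ of the family.

Fix $c_0$, let $r=r(c_0)$, and let $L$ be its isometry from~(1). For each
regular point $c$ within $3\eta r$ of $c_0$, develop $D_c$ into the plane of
$D_{c_0}$ along a shortest path. Any two of these immersed disks agree near the
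origin, hence on their whole intersection. Their isometries from~(1) differ
from $L$ by at most $C\delta r$ on the disk of radius $2r$.

Let $\theta$ run through an $\eta$-dense set of at most $7/\eta$ unit vectors.
Let $\Xi$ be the set of boundary points of the developed disks that represent
vertices and at which the outer normal is within $2\eta$ of $\theta$. The index
$k$ stands for a pair $(c_0,\theta)$ with $\Xi\neq\emptyset$. We put $c_k=c_0$
and let $V_k$ be the set of vertices represented by $\Xi$. Then (b) holds. So
does~(c), because the normals at the ends of a chord of length at most
$\eta r(c)$ differ by at most $\eta$.

Let $\xi_1,\xi_2\in\Xi$. Let $\xi_1$ lie on a disk of radius $s$, with outer
normal $\theta_1$. This disk is empty, so $\xi_2$ is not in its interior:
\[
 2s\,\theta_1\cdot(\xi_2-\xi_1)+|\xi_2-\xi_1|^2\geq0 .
\]
Moreover $|\xi_2-\xi_1|\leq C\eta r$. Interchanging the two points, we obtain
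\begin{equation}\label{e.graph}
 |\theta\cdot(\xi_2-\xi_1)|\leq C\eta\,|\xi_2-\xi_1| .
\end{equation}

Let $\theta^\perp$ be a unit vector orthogonal to $\theta$. By~(1), the vector
$dL(\theta^\perp)$ is within $C\delta+o(1)$ of a unit tangent vector of $M$ at
$F(c_0)$. So we can choose $i$ with $F(c_0)\in K_i$ such that the linear
function
\[
 g(\xi)=\nabla\varphi^i(F(c_0))\cdot dL(\xi)
\]
has gradient within $2\eta$ of $\theta^\perp$. By~\eqref{e.graph},
$|g(\xi_2)-g(\xi_1)|\geq(1-C\eta)|\xi_2-\xi_1|$ on $\Xi$. Hence linear
interpolation gives a $(1+C\eta)$-Lipschitz curve $\Gamma:\R\to\R^2$ with
$\Gamma(g(\xi))=\xi$ for all $\xi\in\Xi$.

Suppose $\xi\in\Xi$ represents the vertex $x$. Then
$|F(x)-L(\xi)|\leq C\delta r$. By~(2), applied to the disk through $\xi$ and to
$D_{c_0}$, which overlap, $|\psi^i(x)-\psi^i(c_0)|\leq C\delta r$. For large $n$
the quadratic Taylor remainder of $\varphi^i$ is at most $\delta r$, and
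therefore
\[
 |\varphi^i_n(x)-\varphi^i_n(c_0)-g(\xi)|\leq C\delta r .
\]
The map $G_k=L\circ\Gamma\circ(\varphi^i_n-\varphi_n^i(c_0))$ satisfies~(a).
\end{proof}

The sets $V_k$ overlap, and their sizes are unrelated. We separate them by
neighborhoods of random width, a device familiar from the theory of Lipschitz
extension~\cite{LN}.

\begin{lemma}\label{l.glue}
If $\delta$ is small enough in terms of $\eta$, then for large $n$ there is a
$C$-Lipschitz map $p:V\to\R^N$ with $|p|\leq Ch$ such that
\[
 |d(F+p)(e)|\leq(1+C\eta)\,\ell_e
\]
for all regular points $c\in e^*$ outside a set of $\nu$-measure $\eta$.
\end{lemma}

\begin{proof}
Order the indices so that $r_1\geq r_2\geq\cdots$. For
$t\in[\delta,\sqrt\delta]$ let
\[
 Y_k=\{x\in V:\ d(x,V_k)\leq tr_k,\ \ d(x,V_j)>2tr_j\text{ for all }j<k\},
\]
and put $p=G_k-F$ on $Y_k$. Then $|p|\leq Ctr_k$ on $Y_k$, and for $j<k$ the
sets $Y_j$ and $Y_k$ are more than $tr_j$ apart. So $p$ is $C$-Lipschitz on
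$\bigcup Y_k$. Extend each coordinate to $V$ with the same Lipschitz constant,
and truncate it at $\pm Cm$, where
\[
 m(x)=\max_k\,\big(3tr_k-d(x,V_k)\big)_+ .
\]
For a suitable $C$ this does not change $p$ on the sets $Y_k$. The result is a
$C$-Lipschitz map with $|p|\leq Cm\leq Ch$.

Choose one end $x_e$ of each edge, and let $\sigma_k(e)=\ell_e+d(x_e,V_k)$. Call
$k$ \emph{critical} for $c\in e^*$ if
\[
 r_k\geq r(c)/2\qquad\text{and}\qquad\eta\,\sigma_k(e)\leq tr_k<\sigma_k(e).
\]
If $k$ is critical for $c$ for some value of $t$, then $\sigma_k(e)\leq r_k$,
and the segments from $c$ to the ends of $e$ lie in $B(c_k,7r_k)$. By~(3), these
points $c$ have $\nu$-measure at most $Cr_k^2$. Now let $\log t$ be uniformly
distributed. For given $c$ and $k$, the probability that $k$ is critical is at
most $2\log(1/\eta)/\log(1/\delta)$. By Lemma~\ref{l.local}(b), there is a $t$
for which the points with a critical index have $\nu$-measure at most
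\[
 C\eta^{-3}\,\frac{\log(1/\eta)}{\log(1/\delta)} .
\]
This is at most $\eta$ if $\delta$ is small enough. Fix such a $t$.

Let $c\in e^*$ be regular, with no critical index. Suppose $r_j\geq r(c)/2$ and
$\sigma_j(e)>tr_j$. Then $tr_j<\eta\sigma_j(e)$. If moreover an end of $e$ is
within $3tr_j$ of $V_j$, then $\sigma_j(e)\leq2\ell_e+3\eta\sigma_j(e)$, and so
\begin{equation}\label{e.small}
 tr_j<3\eta\,\ell_e .
\end{equation}

\emph{Case 1: some $k$ satisfies $r_k\geq r(c)/2$ and $\sigma_k(e)\leq tr_k$.}
Take the first such $k$. Both ends of $e$ are within $tr_k$ of $V_k$. For $j<k$
we have $tr_j\geq tr_k\geq\ell_e$, so \eqref{e.small} fails, and neither end is
within $3tr_j$ of $V_j$. Thus both ends lie in $Y_k$, where $F+p=G_k$ is
$(1+C\eta)$-Lipschitz.

\emph{Case 2: there is no such $k$.} We claim that $tr(c)\leq2\eta\ell_e$. If
$\ell_e>\eta r(c)$, this holds because $t\leq\eta^2$. Otherwise
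Lemma~\ref{l.local}(c) gives an index $k$ with $r_k\geq r(c)/2$ and
$\sigma_k(e)=\ell_e$. This index is not critical, so $tr_k<\eta\ell_e$, and the
claim follows. The claim takes care of the indices with $r_j<r(c)/2$, and
\eqref{e.small} of the others: at both ends of $e$ we have
$m\leq C\eta\ell_e$, hence $|p|\leq C\eta\ell_e$. Finally $e$ is a chord of
$D_c$, so (1) gives $|dF(e)|\leq\ell_e+2\delta r(c)\leq(1+4\eta)\ell_e$.
\end{proof}

\section{Resolvents, harmonic functions and eigenvalues}\label{s.Laplace}

We first compare sums over Voronoi cells with integrals. Consider a Delaunay
triangle with centroid $b$ and circumcenter $c$. It contributes to the area
$A_x$ of each of its vertices the fraction $(1-c_x)/2$ of its own area, where
$c_x$ is the barycentric coordinate of $c$. Its contribution to $\sum A_xy(x)$
is therefore its area times the value of the affine function $Iy$ at
$(3b-c)/2$. Since $|b-c|\leq h$, every $y:V\to\R$ satisfies
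\begin{equation}\label{e.lump}
 \Big|\sum_xA_x\,y(x)-\int_SIy\Big|\leq h\,\area(S)^{1/2}\,\E(y)^{1/2}.
\end{equation}

In the next lemma the subscript $u$ also allows dependence on $K$.

\begin{lemma}\label{l.consistent}
Suppose $\area(S)\leq2\area(M)$. Let $F:S\to M$, of degree one, and $G:V\to M$
be $K$-Lipschitz, with $d_M(G,F)\leq Kh$ on $V$. Put
$\tau=\alpha(F)+\beta(G)+h^2$. Then for $u\in C^\infty(M)$ and $z:V\to\R$,
\begin{align}
 \big|\langle u\circ G,1\rangle-\textstyle\int_Mu\big|
 &\leq C_u\,(h+\alpha(F)),\label{e.mass}\\
 \big|\E(u\circ G,z)-\langle(\Delta u)\circ G,z\rangle\big|
 &\leq C_u\big(\tau^{1/2}\|z\|_1+\tau\max|z|\big).\label{e.cons}
\end{align}
If $f=u+\Delta u$ and $v+\Delta_Sv=f\circ G$, then
\begin{equation}\label{e.error}
 \|v-u\circ G\|_1^2\leq C_u\,\tau .
\end{equation}
\end{lemma}

\begin{proof}
Delaunay triangles have diameter at most $2h$. So \eqref{e.mass} follows from
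\eqref{e.lump} and $\int_S(u\circ F)J=\int_Mu$.

For small $s>0$, subtracting $s^2du^2$ from the metric of $M$ leaves a
Riemannian metric. By Nash's theorem, there is thus an isometric embedding
$\iota$ of $M$ that has $su$ as one of its coordinates. Let
$y=I(\iota\circ G)-\iota\circ F$. Because the weights are nonnegative,
\[
 \int_S|\nabla I(\iota\circ G)|^2=\sum_ew_e|d(\iota\circ G)(e)|^2
 \leq2\area(S)+\beta(G).
\]
On the other hand
$\int_S|\nabla(\iota\circ F)|^2\geq2\int_SJ\geq2\area(S)-2\alpha(F)$. Hence
\[
 \|\nabla y\|_{L^2}^2\leq\beta(G)+2\alpha(F)
 -2\int_S\nabla y\cdot\nabla(\iota\circ F).
\]
Apply \eqref{e.stokes} to the last integral. The vector $(\Delta\iota)(F(x))$ is
normal to $\iota(M)$. The vector $y(x)$ is a convex combination of chords of
$\iota(M)$ that start at $\iota(F(x))$ and have length at most $3Kh$. So their
scalar product is at most $C_uh^2$ in absolute value. This gives
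$\|\nabla y\|_{L^2}^2\leq C_u\tau$, and in particular
\[
 \|\nabla I(u\circ G)-\nabla(u\circ F)\|_{L^2}^2\leq C_u\tau .
\]
Using \eqref{e.stokes} once more and replacing $J$ by $1$, we find that
$\E(u\circ G,z)$ differs from $\int_SIz\,((\Delta u)\circ F)$ by no more than the
right side of~\eqref{e.cons}.

Let $a=(\Delta u)\circ G$. The last integral differs from $\int_SI(az)$ by at
most $C_uh\int_SI|z|$. By~\eqref{e.lump} and $\E(|z|)\leq\E(z)$, we have
$\int_SI|z|\leq C\|z\|_1$. (Note that $h$ is bounded, or else the estimate
$\tau\geq h^2$ makes the lemma trivial.) Since $|da(e)|\leq C_u\ell_e$ and
$\sum_{e=xx'}w_e\ell_e^2(z(x)^2+z(x')^2)=4\|z\|^2$, we also have
$\E(az)\leq C_u\|z\|_1^2$. By~\eqref{e.lump} again, $\int_SI(az)$ is within
$C_uh\|z\|_1$ of $\langle a,z\rangle$. This proves~\eqref{e.cons}.

Finally let $z=v-u\circ G$. Then
$\|z\|_1^2=\langle(\Delta u)\circ G,z\rangle-\E(u\circ G,z)$. By the maximum
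principle, $\max|z|\leq\max|f|+\max|u|$. So \eqref{e.error} follows
from~\eqref{e.cons}.
\end{proof}

We return to an approximating sequence, with the maps $F$ and $G$ of
Propositions~\ref{p.F} and~\ref{p.G}. Then $\tau\to0$, and $G$ is uniformly
within $o(1)$ of $\pi$.

\begin{lemma}\label{l.compact}
Suppose $\max|v_n|$ and $\E(v_n)$ are bounded. Then there are a subsequence and
a function $v\in L^1(M)$ such that
\[
 \sum_xA_x\,|v_n(x)-\varphi(\pi_nx)|\to\int_M|v-\varphi|
\]
for every $\varphi\in C^\infty(M)$. If $\E(v_n)\to0$, then $v$ is constant.
\end{lemma}

\begin{proof}
Let $\bar v_n(y)=\sum_{F(x)=y}\operatorname{sign}J(x)\,Iv_n(x)$. These functions
are bounded in $L^1(M)$. For a smooth $1$-form $\omega$ on $M$,
\[
 \Big|\int_M\bar v_n\,d\omega\Big|=\Big|\int_Sd(Iv_n)\wedge F^*\omega\Big|
 \leq C\,\E(v_n)^{1/2}\max|\omega| .
\]
So they are bounded in $BV(M)$, and a subsequence converges in $L^1$ to some
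$v$. The limit is constant if $\E(v_n)\to0$.

The number of preimages under $F$ is at least $1$, and its integral is
$\int_S|J|=\area(M)+o(1)$. Hence $F$ is injective, with $J>0$, outside a set
$F^{-1}(Z)$ of area $o(1)$. As $\int_S|1-J|\to0$, it follows that
$\int_S|Iv_n-\varphi\circ F|\to\int_M|v-\varphi|$.

Now let $z=v_n-\varphi\circ G$, which has bounded energy. On each triangle,
$I|z|$ and $|Iz|$ differ by at most $2h|\nabla Iz|$. Also
$I(\varphi\circ G)-\varphi\circ F\to0$ uniformly. Apply \eqref{e.lump}
to~$|z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The measures converge by~\eqref{e.mass}.

(a) Let $u$ be an eigenfunction of $\Delta$ with eigenvalue $\lambda$.
By~\eqref{e.error},
\[
 \big\|(1+\lambda)(1+\Delta_n)^{-1}(u\circ G)-u\circ G\big\|\to0 .
\]
So the spectral measure of $u\circ G$ with respect to $\Delta_n$ concentrates at
$\lambda$, and (a) holds for $f=u$. For smooth $f$, the eigenfunction expansions
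of $f$ and of $\Phi(\Delta)f$ converge uniformly. Since the operators
$\Phi(\Delta_n)$ are uniformly bounded, (a) follows.

(b) For large $n$ there are vertices outside $\pi^{-1}(\Omega)$, so $v_n$ is
well defined. By the maximum principle, we may replace the boundary values by
$u\circ G$. Then $z=v_n-u\circ G$ is bounded, and $\E(z)=-\E(u\circ G,z)$. On
the support of $z$, the function $(\Delta u)\circ G$ tends to $0$ uniformly. So
\eqref{e.cons} gives $\E(z)\to0$. By Lemma~\ref{l.compact}, every subsequence
has a further subsequence along which $z$ tends to a constant in the mean. The
constant is $0$, because $z$ vanishes over a nonempty open subset of $M$. Since
$z$ is bounded, $\|z\|\to0$.

(c) Compose the eigenfunctions for $\lambda_0,\dots,\lambda_k$ with $G$. By
\eqref{e.mass} and~\eqref{e.cons}, their scalar products and their energy
products converge to those on $M$. The min-max principle gives
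$\limsup\lambda_k^n\leq\lambda_k$.

Now assume the isoperimetric inequality. Regard $y:V\to\R$ as a function that is
constant on Voronoi cells. If it has median $0$, the coarea formula gives
$\|y\|\leq C_K\sum_ew_e\ell_e|dy(e)|$. Apply this to $y=(v-m)|v-m|$, where $m$
is a median of $v$. The Cauchy-Schwarz inequality then yields
\begin{equation}\label{e.L4}
 \sum_xA_x\,v(x)^4\leq C_K\|v\|_1^4 .
\end{equation}

Let $v_n^0,\dots,v_n^k$ be orthonormal eigenvectors for
$\lambda_0^n,\dots,\lambda_k^n$. Pass to a subsequence along which these
eigenvalues converge to $\mu_0\leq\dots\leq\mu_k$. Truncation does not increase
the energy, and by~\eqref{e.L4} truncation at a high level changes $v^j_n$
uniformly little in norm. So, given $\eps>0$, Lemma~\ref{l.compact} provides a
further subsequence and smooth functions $f^j$ with
$\limsup\|v_n^j-f^j\circ\pi\|\leq\eps$. The $f^j$ are orthonormal up to
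$O(\eps)$, and by~(a),
\[
 \big\|(1+\Delta)^{-1}f^j-(1+\mu_j)^{-1}f^j\big\|_{L^2(M)}\leq2\eps .
\]
The min-max principle for $(1+\Delta)^{-1}$ gives
$(1+\lambda_k)^{-1}\geq(1+\mu_k)^{-1}-C_k\eps$. Hence $\lambda_k\leq\mu_k$.
\end{proof}

\section{Simplicial surfaces and discrete mean curvature}\label{s.mean}

If $\pi$ itself has Lipschitz constant close to $1$, the constructions of
Sections~\ref{s.maps} and~\ref{s.vertices} are not needed, and we obtain an
explicit estimate.

\begin{theorem}\label{t.rate}
Let $\pi:S\to M$ be $(1+\delta)$-Lipschitz and of degree one, where
$0\leq\delta\leq1$, $h\leq1$ and $\area(S)\leq2\area(M)$. Let
$u\in C^\infty(M)$ and $f=u+\Delta u$. Then the solution of
$v+\Delta_Sv=f\circ\pi$ satisfies
\[
 \|v-u\circ\pi\|^2+\E(v-u\circ\pi)
 \leq C_u\big(|\area(S)-\area(M)|+\delta+h^2\big).
\]
\end{theorem}

\begin{proof}
Take $F=\pi$ and $G=\pi|_V$ in Lemma~\ref{l.consistent}. Then
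$\beta(G)\leq C\delta$. Integrating \eqref{e.matrix} and using
$\int_SJ=\area(M)$, we get $\alpha(F)\leq C(|\area(S)-\area(M)|+\delta)$.
\end{proof}

Now let $M\subset\R^3$ be embedded. Let $S$ be the carrier of a closed oriented
simplicial surface that lies within a small distance $d_0$ of $M$ and whose
edges have length at most $\ell\leq1$. Suppose that the nearest point projection
$\pi:S\to M$ has degree one. It need not be injective. It is
$(1+Cd_0)$-Lipschitz, and $h\leq\ell$. So the error in Theorem~\ref{t.rate} is
at most $C_u\eps$, where
\[
 \eps=|\area(S)-\area(M)|+d_0+\ell^2 .
\]
If the vertices lie on $M$, then $d_0\leq C\ell^2$. Thus the usual first order
energy estimate holds for every inscribed surface of degree one whose area is
correct to second order, whatever its triangles look like.

Let $X:V\to\R^3$ be the inclusion. The \emph{discrete mean curvature vector}
of~\cite{BS} is $\mathcal H(x)=A_x\,\Delta_SX(x)$. Its smooth counterpart is
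$H=\Delta\iota$, where $\iota:M\to\R^3$ is the inclusion.

\begin{corollary}
If $\eps\leq\min(1,\area(M))$, then for every $\varphi\in C^\infty(M)$,
\[
 \Big|\sum_{x\in V}\varphi(\pi x)\,\mathcal H(x)-\int_M\varphi H\Big|
 \leq C_\varphi\,\eps^{1/2}.
\]
\end{corollary}

\begin{proof}
The sum equals $\E(\varphi\circ\pi,X)$. The map $X$ is bounded, and
$\E(X)\leq\sum w_e\ell_e^2=2\area(S)$. By~\eqref{e.cons}, the sum is within
$C_\varphi\eps^{1/2}$ of $\langle(\Delta\varphi)\circ\pi,X\rangle$. Since
$|X-\pi|\leq d_0$, by~\eqref{e.mass} this is within $C_\varphi\eps^{1/2}$ of
$\int_M(\Delta\varphi)\,\iota=\int_M\varphi H$.
\end{proof}

\begin{remark}
We have treated only closed oriented surfaces with a smooth limit. The proof of
Theorem~\ref{t.main} gives no useful rate of convergence, and we do not know
whether a rate like that of Theorem~\ref{t.rate} holds under the hypotheses of
Definition~\ref{d.approx} alone.
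\end{remark}

\end{document}
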